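\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Diff}{\operatorname{Diff}}

\title[Absolute continuity and rigidity without exponents]
{Absolute continuity and rigidity without Lyapunov exponents: geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avila, Viana and Wilkinson proved a dichotomy for volume-preserving diffeomorphisms near the
time-one map of the geodesic flow of a negatively curved surface: either volume has atomic
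conditional measures on center leaves, or the map embeds in a smooth volume-preserving flow.
We give a short proof that uses no Lyapunov exponents, no entropy and no juliennes.
Ergodicity is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

A volume $m$ on a compact manifold induces a Radon measure $\mu_L$ on almost every leaf $L$ of a
foliation. This measure is determined up to a constant factor by the requirement that its
normalized restrictions to plaques be the conditional measures of $m$ in foliation boxes.
The disintegration is called \emph{Lebesgue} if almost every $\mu_L$ is equivalent to the
Riemannian measure of $L$, and \emph{atomic} if almost every $\mu_L$ is a sum of point masses.

Stable and unstable foliations of smooth partially hyperbolic maps are always of the first
kind~\cite{BP74}. Center foliations can be of the second kind, even for open sets of
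maps~\cite{SW00,RW01}.

\subsection{Perturbations of the time-one map}

Let $S$ be a closed surface of negative curvature. Write $\varphi_t$ for its geodesic flow on
$M=T^1S$ and $m$ for the Liouville probability measure. The orbit foliation of the flow persists
under $C^1$ perturbations $f$ of $\varphi_1$, as an invariant center foliation
$\cW^c$~\cite{HPS77}. The purpose of this note is to give a simpler proof of the following result.

\begin{main}[Avila, Viana, Wilkinson \cite{AVW1}]\label{t.main}
The map $\varphi_1$ has a $C^1$-open neighborhood $\cU$ in $\Diff^\infty_m(M)$ such that every
$f\in\cU$ satisfies one of the following:
\begin{enumerate}
\item for some $k\ge1$, there is a set $Z\subset M$ of full $m$-measure whose intersection with
each center leaf consists of exactly $k$ orbits of $f$;
\item $f$ is the time-one map of a $C^\infty$ flow that preserves $m$.
\end{enumerate}
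The disintegration of $m$ along $\cW^c$ is atomic in the first case and Lebesgue in the second.
\end{main}

\subsection{Lyapunov exponents and earlier work}

The proof in \cite{AVW1} builds an auxiliary fiber bundle and divides into cases according to the
center Lyapunov exponent. A nonzero exponent gives atoms, by a theorem of Ruelle and
Wilkinson~\cite{RW01}. If the exponent vanishes, the invariance principle of
Ledrappier~\cite{Le86} and Avila and Viana~\cite{AV} shows that the center measures are almost
everywhere invariant under stable and unstable holonomy. They are then continuous, by a theorem of
Avila, Santamaria and Viana~\cite{ASV} that rests on the julienne estimates of Burns and
Wilkinson~\cite{BW}. A second dichotomy, for the supports, separates the remaining atomic case from
the Lebesgue case. In the latter, the densities are shown to be smooth by means of a theorem on
homogeneous compacta~\cite{RSS}.

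The dichotomy was extended to other systems in \cite{AVW2}. Tahzibi and Yang~\cite{TY} found a
shorter route to the invariance principle through entropy, and Crovisier and Poletti~\cite{CP}
proved the principle directly on noncompact center leaves; see the survey~\cite{Le26}.
These versions replace one step above, and reach it through an equality of entropies deduced from
the vanishing exponent.

Here the only division into cases is whether the center measures have atoms. Two observations
replace the machinery just described.

First, \emph{center measures without atoms are automatically holonomy invariant}
(Lemma~\ref{l.hopf}). Their distribution functions are continuous and iterates of center arcs have
bounded length, so Lusin's theorem and the Hopf argument suffice. This kind of argument is familiar
in measure rigidity when the map is isometric along the leaves; see \cite{Li} and
\cite[Section~4]{KRH}. The point is that on a line, the absence of atoms can stand in for isometry.

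Second, \emph{in dimension three, slabs of constant thickness can replace juliennes}.
Moving along a stable leaf changes the distance to a center-stable plaque by a bounded factor
(Lemma~\ref{l.slab}). This yields a short proof of the case of the continuity theorem of \cite{ASV}
that we need, and with it ergodicity. The plan of moving density points along stable and unstable
leaves is due to Grayson, Pugh and Shub~\cite{GPS}, and was developed in \cite{BW,ASV}.

The rest draws on known ideas. Atoms are counted by their weight, as in \cite{PV}. From \cite{AVW1}
we keep the construction of a flow that moves points by a prescribed mass, the passage from $C^1$ to
$C^\infty$ holonomies, and the use of stable and unstable densities together with Journ\'e's lemma.
Along center leaves, a classical theorem on smooth group actions replaces the study of densities;
compare the use of holonomy groups in \cite{AVW2,DWX}. The dynamical and regularity results that we
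quote are all stated in Section~\ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Foliations and smoothness}

Foliations are continuous, with $C^1$ leaves. A family of plaques, or of maps on plaques, is
\emph{uniformly $C^r$} if its members are $C^r$ and their derivatives of each order up to $r$ are
bounded over the family. We use two general regularity theorems.

\begin{theorem}[Bochner, Montgomery; see {\cite[Chapter V]{MZ}} or \cite{CM}]\label{t.BM}
Let $1\le r\le\infty$. A continuous flow on a $C^r$ manifold whose time-$t$ maps are all $C^r$ is
$C^r$ jointly in time and space.
\end{theorem}

\begin{theorem}[Journ\'e \cite{Jo}]\label{t.journe}
Consider two transverse foliations of complementary dimensions with uniformly $C^\infty$ leaves.
A continuous map that is uniformly $C^\infty$ along both is $C^\infty$, and its derivatives have
local bounds depending only on the bounds in the hypotheses.
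\end{theorem}

\subsection{Partial hyperbolicity}

We choose a smooth Riemannian metric adapted to $\varphi_1$, and $\cU$ so small that each $f\in\cU$
has the following standard properties. We fix such an $f$. The letter $C$ denotes positive constants
that depend only on $f$ and may change from line to line.

\begin{itemize}
\item[(P1)] \emph{Invariant foliations} \cite{HPS77,PSW}. There is a $Df$-invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ into H\"older line bundles, with
$$
\|Df|E^s\|\le\lambda,\qquad \|Df^{-1}|E^u\|\le\lambda,\qquad \|Df^{\pm1}|E^c\|\le\kappa,
$$
where $\lambda<1<\kappa$ and $\lambda\kappa^2<1$. There are invariant foliations $\cW^s$, $\cW^u$,
$\cW^c$, $\cW^{cs}$, $\cW^{cu}$ tangent to the corresponding bundles. The first and third subfoliate
$\cW^{cs}$, and the second and third subfoliate $\cW^{cu}$. The foliation $\cW^c$ is oriented and has
countably many closed leaves. If $\gamma_\ell$ denotes the unit speed flow along it, then
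$f(x)=\gamma_{T(x)}x$ for a continuous function $T\colon M\to[1/2,2]$.

\item[(P2)] \emph{Accessibility} \cite{KK,BPW}. Any two points are joined by an $su$-path, that is,
a finite chain of arcs in stable and unstable leaves.

\item[(P3)] \emph{Stable and unstable densities} \cite{BP74,PS}, \cite[Chapter~11]{BDV}.
The leaves of $\cW^s$ and $\cW^u$ are uniformly $C^\infty$. In a compact foliation box for either
one, the conditional measures of $m$ have densities with respect to arc length. These are given by a
positive continuous function on the box that is uniformly $C^\infty$ along plaques.

\item[(P4)] \emph{Center regularity} \cite{HPS77,PSW,Wi}. Let $r\ge1$ be an integer. Suppose that
$\theta\ge1$ satisfies $\lambda\theta^{r+1}<1$ and $\|Df^n|E^c\|\le C\theta^{|n|}$ for all $n\in\ZZ$.
Then the leaves of $\cW^c$, $\cW^{cs}$, $\cW^{cu}$ are uniformly $C^r$, and so are the local stable
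and unstable holonomies between center plaques. By (P1), this applies with $r=1$.
\end{itemize}

By transversality there is a small $\delta_0>0$ such that, for $d(p,q)\le\delta_0$, the intersections
$$
[p,q]^s=\cW^s_\loc(p)\cap\cW^{cu}_\loc(q),\qquad [p,q]^u=\cW^u_\loc(p)\cap\cW^{cs}_\loc(q)
$$
are single points. They depend continuously on $(p,q)$ and lie at leafwise distance at most
$Cd(p,q)$ from $p$ and from $q$. If also $d(fp,fq)\le\delta_0$, then $f[p,q]^*=[fp,fq]^*$.
We write $\cW^*_r(x)$ for the ball of radius $r$ about $x$ in its leaf, and $|\cdot|$ for length.

\subsection{Holonomy between center leaves}

In arc length coordinates, $f$ acts on center leaves by increasing homeomorphisms $F_x$ of $\RR$
that fix $0$:
$$
f(\gamma_\ell x)=\gamma_{F_x(\ell)}(fx),\qquad F_x(\ell)=\ell+T(\gamma_\ell x)-T(x).
$$
Let $F^n_x$ be the corresponding map for $f^n$. For $j\ge1$, the center arcs from $x$ to
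$f^{\pm j}x$ have length between $j/2$ and $2j$, and $f$ carries them to the analogous arcs at $fx$.
Therefore
\begin{equation}\label{e.bounded}
|\ell|\le j/2\quad\Longrightarrow\quad |F_x^n(\ell)|\le2j\quad\text{for all }n\in\ZZ.
\end{equation}

Given $R>0$, let $y$ be sufficiently close to $x$ in $\cW^s(x)$. Sliding along stable leaves moves
the center arc $\gamma_{[-R,R]}x$ onto a center arc through $y$. This defines an increasing map
$H^s_{x,y}$ on $[-R,R]$ with
\begin{equation}\label{e.hol}
H^s_{x,y}(0)=0,\qquad \gamma_{H^s_{x,y}(\ell)}\,y\in\cW^s(\gamma_\ell x).
\end{equation}
Invariance of the foliations gives
\begin{equation}\label{e.equiv}
F^n_y\circ H^s_{x,y}=H^s_{f^nx,f^ny}\circ F^n_x .
\end{equation}
By \eqref{e.bounded}, we can use \eqref{e.equiv} with large $n$ to define $H^s_{x,y}(\ell)$ for all
$y\in\cW^s(x)$ and $\ell\in\RR$. The resulting maps are increasing homeomorphisms of $\RR$ that
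satisfy \eqref{e.hol}, \eqref{e.equiv}, $H^s_{x,x}=\id$ and $H^s_{y,z}\circ H^s_{x,y}=H^s_{x,z}$.
Moreover, $H^s_{x,y}(\ell)$ is continuous in $(x,y,\ell)$ for $y\in\cW^s_1(x)$.
The maps $H^u_{x,y}$ are defined in the same way from $f^{-1}$.

\section{Disintegration along center leaves}

Let $\mu_L$ be the leafwise measures of $m$ along $\cW^c$; see \cite[Section~6]{EL} for the general
construction. A measurable set is $m$-null exactly when it is $\mu_L$-null for almost every $L$.
The closed leaves form a null set, which we discard in this section.

\begin{lemma}\label{l.preserve}
Let $g(x)=\gamma_{\tau(x)}x$, with $\tau$ bounded and measurable. Then $g$ preserves $m$ if and only
if it preserves $\mu_L$ for almost every $L$.
\end{lemma}

\begin{proof}
Suppose $|\tau|\le R$. Any point of a nonclosed leaf lies in a transverse disk $\Sigma$ so small that
$B=\gamma_{(-R-1,R+1)}\Sigma$ is a foliation box. Put $V=\gamma_{(-1,1)}\Sigma$. For each plaque $P$
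of $B$ we have $g^{-1}(V\cap P)\subset P$. So, if $m_P$ are the conditional measures in $B$, the
restrictions to $V$ of $g_*m$ and $m$ are the integrals of the restrictions of $g_*m_P$ and $m_P$,
against the same measure on the set of plaques. The integrals agree if and only if the integrands
agree almost everywhere. This says that $g_*\mu_L=\mu_L$ on $V$ for almost every $L$, because plaques
of zero $\mu_L$-measure contribute to neither side. Countably many sets $V$ cover the nonclosed leaves.
\end{proof}

In particular, $f$ preserves $\mu_L$. The arcs $[x,fx)$ are fundamental domains for $f$ on $L$, so
they all have the same finite, positive mass. We normalize $\mu_L$ to make this mass $1$.
For $x\in L$, set
$$
G_x(\ell)=\mu_L(\gamma_{[0,\ell)}x)\quad\text{if }\ell\ge0,\qquad
G_x(\ell)=-\mu_L(\gamma_{[\ell,0)}x)\quad\text{if }\ell<0.
$$
These distribution functions depend measurably on $x$, and
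\begin{equation}\label{e.G}
G_{f^nx}\circ F^n_x=G_x\quad\text{for all }n\in\ZZ.
\end{equation}

\section{Continuity of holonomy invariant functions}

In this section $H^s,H^u$ denote either the holonomies above or the \emph{trivial} holonomies, in
which every map is the identity. A function $\sigma\colon M\to\RR$ is \emph{invariant over}
$X\subset M$ if
$$
\sigma(y)=H^*_{x,y}(\sigma(x))\quad\text{for all $*\in\{s,u\}$ and $x,y\in X$ with $y\in\cW^*(x)$.}
$$

\begin{proposition}\label{p.cont}
A bounded measurable function that is invariant over a set of full measure agrees almost everywhere
with a continuous function that is invariant over $M$.
\end{proposition}

Let $\sigma$ be such a function, invariant over the full measure set $X$. Fix $x\in M$, and a stable
and an unstable foliation box containing $B(x,\delta_0)$, with short plaques. Let
$D=\cW^{cs}_\loc(x)$. For $p\in B(x,\delta_0)$, let $I_p$ be the unstable arc from $p$ to
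$[p,x]^u\in D$, and call $h(p)=|I_p|$ the \emph{height} of $p$. The number $\delta>0$ below is
independent of $x$ and small compared with $\delta_0$.

\begin{lemma}\label{l.slab}
If $p,q\in B(x,2\delta)$ lie on the same stable plaque, then $h(p)\le Ch(q)$.
\end{lemma}

\begin{proof}
If $q\in D$, then $p\in D$ and both heights vanish. Otherwise let $n\ge0$ be the first time that
$|f^nI_q|\ge\delta$, and let $z=[q,x]^u$. For $0\le j\le n$,
$$
d(f^jp,f^jz)\le d(f^jp,f^jq)+|f^jI_q|\le C\delta\le\delta_0 .
$$
Since $[p,x]^u=[p,z]^u$, it follows that $f^nI_p$ joins $f^np$ to $[f^np,f^nz]^u$. Hence
$$
|f^nI_p|\le C\delta\le C|f^nI_q|.
$$
Put $J_n=\|Df^n|E^u\|$. The function $\log J_1$ is H\"older. The arcs $f^nI_p$ and $f^nI_q$ contract
exponentially under backward iteration, and the pair $p,q$ does so under forward iteration.
So $J_n$ varies by a bounded factor along $I_p$, along $I_q$, and from $p$ to $q$. Thus
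$$
h(p)\le C\,\frac{|f^nI_p|}{J_n(p)}\le C\,\frac{|f^nI_q|}{J_n(q)}\le Ch(q). \qedhere
$$
\end{proof}

Recall that $\sigma$ has \emph{approximate limit} $a$ at $x$ if, for every $\eta>0$,
$$
m\{p\in B(x,r):|\sigma(p)-a|>\eta\}=o(r^3)\quad\text{as }r\to0.
$$

\begin{lemma}\label{l.density}
If $\sigma$ has approximate limit $a$ at $x$ and $y\in\cW^*_\delta(x)$, with $*\in\{s,u\}$, then
$\sigma$ has approximate limit $b=H^*_{x,y}(a)$ at $y$.
\end{lemma}

\begin{proof}
By symmetry take $*=s$, so that $y\in D$. We pass from a ball at $y$ to a ball at $x$ through two
thin slabs around $D$:
\begin{align*}
R_0&=B(y,r), & R_1&=\{p\in B(y,C_1r):h(p)\le w\},\\
R_2&=\{p\in B(x,C_2r):h(p)\le C_2w\}, & R_3&=B(x,C_3r).
\end{align*}
The constants $C_1,C_2,C_3$ are chosen large, in this order, independently of $r$. The thickness
$w\in(0,r)$ is chosen after $r$. We claim that for small $r$:
\begin{itemize}
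\item[(0)] an unstable plaque $P$ meeting $R_0$ has $|P\cap R_0|\le Cr$ and $|P\cap R_1|\ge w$;
\item[(1)] a stable plaque $P$ meeting $R_1$ has $|P\cap R_1|\le Cr$ and $|P\cap R_2|\ge r$;
\item[(2)] an unstable plaque $P$ meeting $R_2$ has $|P\cap R_2|\le Cw$ and $|P\cap R_3|\ge r$.
\end{itemize}
On an unstable plaque, $h$ is the arc length from the point where the plaque crosses $D$. In (0),
that point is within $Cr$ of $y$. This gives (0) and (2), and only the lower bound in (1) remains.

A stable plaque through $D\cap\overline{B}(y,C_1r)$ crosses the center plaque of $y$ within $Cr$ of
$y$. Holonomy between center plaques is Lipschitz by (P4), so this plaque passes within $Cr$ of $x$.
By compactness and continuity of $\cW^s$, we can take $w$ so small that every stable plaque through
$R_1$ passes within $2Cr$ of $x$. Such a plaque contains an arc of length $r$ in $B(x,C_2r)$, and
$h\le C_2w$ on this arc by Lemma~\ref{l.slab}. The claim is proved.

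Now let $\eta_0>0$. Put $a_0=a_1=b$ and $a_2=a_3=a$. By continuity of the holonomies, we can choose
$\eta_1,\eta_2,\eta_3>0$ in turn so that the following holds for $i=0,1,2$ and all small $r$:
if $p\in R_i$ and $p'\in R_{i+1}$ lie on one plaque of the kind in $(i)$, then
$$
|\ell-a_{i+1}|\le\eta_{i+1}\quad\Longrightarrow\quad|H_{p',p}(\ell)-a_i|\le\eta_i .
$$
Let $A_i=\{p\in X\cap R_i:|\sigma(p)-a_i|>\eta_i\}$. By invariance of $\sigma$, if a plaque $P$ of the
kind in $(i)$ meets $A_i$, then $P\cap X\cap R_{i+1}\subset A_{i+1}$. By (P3), $X$ has full length in
almost every plaque, and the conditional densities are bounded above and below. Integrating (0), (1)
and (2) over the plaques therefore gives
$$
m(A_0)\le C\frac rw\,m(A_1),\qquad m(A_1)\le C\,m(A_2),\qquad m(A_2)\le C\frac wr\,m(A_3).
$$
The thickness cancels, and $m(A_0)\le Cm(A_3)=o(r^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cont}]
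By the Lebesgue density theorem, the approximate limit $\bar\sigma$ of $\sigma$ exists and equals
$\sigma$ almost everywhere. By Lemma~\ref{l.density} and accessibility, it exists everywhere and is
invariant over $M$.

As $\sigma$ is bounded, $\bar\sigma(x)$ is the limit of the averages of $\sigma$ over $B(x,1/n)$.
These are continuous in $x$, so $\bar\sigma$ has a point of continuity by Baire's theorem. Suppose that
$x$ is such a point and $y\in\cW^*_\delta(x)$. As $q\to y$, the point $p=[q,x]^*$ tends to $x$, and so
$\bar\sigma(q)=H^*_{p,q}(\bar\sigma(p))\to\bar\sigma(y)$. By accessibility, every point is a point of
continuity.
\end{proof}

\begin{corollary}\label{c.ergodic}
The map $f$ is ergodic with respect to $m$.
\end{corollary}

\begin{proof}
The forward and backward Birkhoff averages of a continuous function have a common limit on a set of
full measure. Over that set, the limit is invariant under the trivial holonomies.
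By Proposition~\ref{p.cont} and accessibility, it is almost everywhere constant.
\end{proof}

\section{The atomic case}

For $x$ on a leaf $L$, consider the weight $\mu_L(\{x\})$. It is a measurable, $f$-invariant function
of $x$, so it equals a constant $\alpha$ almost everywhere. Consequently, on almost every leaf,
$\mu_L$-almost every point has weight $\alpha$.

Suppose that $\alpha>0$. Then almost every $\mu_L$ is a sum of atoms of mass $\alpha$. Each
fundamental domain $[x,fx)$ contains $k=1/\alpha$ of them, so the atoms form exactly $k$ orbits.
Let $Z$ consist of the atoms on these leaves, together with any $k$ orbits on each remaining leaf.
The remaining leaves fill a null set, so $Z$ is Lebesgue measurable and has full measure.
This is alternative (1) of Theorem~\ref{t.main}.

\section{The continuous case}

Suppose from now on that $\alpha=0$. Then almost every $\mu_L$ has no atoms, and $G_x$ is a
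continuous nondecreasing map of $\RR$ onto $\RR$ for almost every $x$.

\subsection{Holonomy invariance of the center measures}

\begin{lemma}\label{l.hopf}
There is a set $X$ of full measure such that $G_y\circ H^*_{x,y}=G_x$ for all $*\in\{s,u\}$ and
$x,y\in X$ with $y\in\cW^*(x)$.
\end{lemma}

\begin{proof}
The map $x\mapsto G_x$ is measurable with values in $C(\RR)$, which is a Polish space under locally
uniform convergence. By Lusin's theorem, there is a compact set $K$ with $m(K)>1/2$ such that
$(x,\ell)\mapsto G_x(\ell)$ is continuous on $K\times\RR$. Let $X$ be the set of points that satisfy
\eqref{e.G} and whose forward and backward orbits both visit $K$ with frequency $m(K)$.
It has full measure by ergodicity.

Take $x,y\in X$ on the same stable leaf, and $\ell\in\RR$. There are infinitely many $n>0$ for which
$f^nx$ and $f^ny$ both lie in $K$. By \eqref{e.bounded}, the numbers $\ell_n=F^n_x(\ell)$ are bounded.
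So, along a sequence of such times, $f^nx$ and $f^ny$ tend to one point $z\in K$, and $\ell_n$ tends
to some $\ell_\infty$. By \eqref{e.G} and \eqref{e.equiv},
$$
G_x(\ell)=G_{f^nx}(\ell_n),\qquad
G_y\big(H^s_{x,y}(\ell)\big)=G_{f^ny}\big(H^s_{f^nx,f^ny}(\ell_n)\big).
$$
Both right-hand sides tend to $G_z(\ell_\infty)$. For unstable leaves, iterate backward.
\end{proof}

\subsection{Embedding $f$ in a continuous flow}

\begin{lemma}\label{l.flow}
There is a continuous $m$-preserving flow $\psi_t$ with $\psi_1=f$ whose orbits are the center
leaves. The local stable or unstable holonomy that sends $x$ to $y$ sends $\psi_t(x)$ to $\psi_t(y)$
for small $t$, and every $\psi_t$ preserves $\cW^s$ and $\cW^u$.
\end{lemma}

\begin{proof}
For $t\in\RR$ and almost every $x$, define
$$
\tau_t(x)=\min\{\ell:G_x(\ell)=t\},\qquad \psi_t(x)=\gamma_{\tau_t(x)}x .
$$
The function $\tau_t$ is measurable, and $|\tau_t|\le2(|t|+1)$ by the normalization of $\mu_L$.

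On a typical leaf $L$, the distribution function of $\mu_L$ from any base point carries $\mu_L$ to
Lebesgue measure on $\RR$. It is injective outside its intervals of constancy, whose union is
$\mu_L$-null. In this coordinate, $f$ is translation by $1$ and $\psi_t$ is translation by $t$.
So $\psi_t$ preserves $m$, by Lemma~\ref{l.preserve}, and for each $t,t'$ the identities
\begin{equation}\label{e.group}
\psi_0=\id,\qquad\psi_1=f,\qquad\psi_{t+t'}=\psi_t\circ\psi_{t'}
\end{equation}
hold almost everywhere. Almost every $x$ lies outside the intervals of constancy, and for such $x$,
\begin{equation}\label{e.sign}
\tau_t(x)\text{ has the sign of }t,\qquad\text{and}\qquad\tau_t(x)\to0\text{ as }t\to0.
\end{equation}

By Lemma~\ref{l.hopf}, each $\tau_t$ is invariant over $X$. Using Proposition~\ref{p.cont}, replace it
by its continuous version, which is invariant over $M$. Then each $\psi_t$ is continuous,
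\eqref{e.group} holds everywhere, and $\tau_t(x)$ is nondecreasing in $t$ for every $x$.

By monotonicity, \eqref{e.sign} can be tested on rational $t$, so it still holds at some point.
Since the holonomies are increasing homeomorphisms fixing $0$, accessibility gives \eqref{e.sign} at
every point. By Dini's theorem, $\tau_t\to0$ uniformly as $t\to0$. Hence $\psi$ is a continuous flow,
also in the intrinsic topology of each center leaf. By \eqref{e.sign} its orbits are open in the
center leaves, so they are the center leaves. The last assertion of the lemma follows from
\eqref{e.hol} and the invariance of $\tau_t$.
\end{proof}

\subsection{Smoothness of the flow}

\begin{lemma}\label{l.center}
The leaves of $\cW^c$ and $\cW^{cs}$ are uniformly $C^\infty$, and each $\psi_t$ is uniformly
$C^\infty$ along $\cW^c$.
\end{lemma}

\begin{proof}
Let $r$ be an integer for which (P4) applies. Given $x$ and $t$, join $x$ to $\psi_t(x)$ by an
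$su$-path. The composition of the local holonomies along this path is a $C^r$ map defined near $x$
in $\cW^c(x)$. By Lemma~\ref{l.flow}, it sends $\psi_{t'}(x)$ to
$\psi_{t'}(\psi_tx)=\psi_t(\psi_{t'}x)$ for small $t'$, so it coincides with $\psi_t$ near $x$.
Thus $\psi_t$ is $C^r$ on every center leaf. By Theorem~\ref{t.BM}, the flow on each leaf is $C^r$.
It has no fixed points, so its velocity $Y$ never vanishes.

Any $y$ near $x$ is joined to a point $\psi_a(x)$, with $|a|\le1$, by a short unstable arc and a short
stable arc. Near $t=0$, the curve $t\mapsto\psi_t(y)$ is then the image of $t\mapsto\psi_{a+t}(x)$
under two local holonomies. By (P4) and compactness of $M$, the curves $t\mapsto\psi_t(y)$, $y\in M$,
are uniformly $C^r$, and $C^{-1}\le\|Y\|\le C$.

Apply this first with $r=1$. The field $Y$ spans $E^c$ and is $Df$-invariant, so
$\|Df^n|E^c\|\le C$ for all $n\in\ZZ$. Hence (P4) applies for every $r$, with $\theta=1$.
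The curves $t\mapsto\psi_t(y)$ are therefore uniformly $C^\infty$ charts of the center leaves, and in
these charts the flow acts by translations.
\end{proof}

\begin{lemma}\label{l.su}
Each $\psi_t$ is uniformly $C^\infty$ along $\cW^s$ and along $\cW^u$.
\end{lemma}

\begin{proof}
Let $B$ be a compact foliation box for one of these foliations. Then $\psi_t(B)$ is another, and we
orient the plaques of the two boxes so that $\psi_t$ respects the orientations. On each plaque,
integrate the density in (P3) to obtain a coordinate with values in $[0,1]$. These coordinates and
their inverses are uniformly $C^\infty$, and they vary continuously with the plaque. Since $\psi_t$
preserves $m$, it carries conditional measures to conditional measures. So it is the identity in
these coordinates on almost every plaque, and by continuity on every plaque.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
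Fix $t$. By the last two lemmas and Theorem~\ref{t.journe}, applied to $\cW^s$ and $\cW^c$ inside each
center-stable leaf, $\psi_t$ is uniformly $C^\infty$ along $\cW^{cs}$. The same theorem, applied to
$\cW^{cs}$ and $\cW^u$, shows that $\psi_t$ is $C^\infty$ on $M$. By Theorem~\ref{t.BM}, $\psi$ is a
$C^\infty$ flow. This is alternative (2).

It remains to identify the disintegration. In case (1), a set of full measure meets each leaf in a
countable set, so the disintegration is atomic. In case (2), let $Y$ generate any smooth flow with
time-one map $f$. It is bounded and $Df$-invariant, so it is tangent to $E^c$. Its zeros are fixed
points of $f$, and these lie on closed center leaves. Hence $\cW^c$ is a smooth foliation on an open
set containing all the nonclosed leaves, and the disintegration is Lebesgue.
\end{proof}

\end{document}
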